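\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}

\title{A tight bound for the arithmetic $k$-cycle removal lemma in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and an integer $k\ge 3$, and let $N=p^n$. A $k$-cycle in $\F_p^n$ is a $k$-tuple of points with sum zero. By Green's removal lemma, if $X_1\times\dots\times X_k$ contains fewer than $\delta N^{k-1}$ $k$-cycles, where $\delta=\delta(\epsilon,p,k)>0$, then all of them can be destroyed by deleting $\epsilon N$ points. Fox and Lov\'asz showed that for $k=3$ one can take $\delta$ polynomial in $\epsilon$, and found the best exponent. Fox, Lov\'asz, and Sauermann proved a polynomial bound for $k\ge4$ and asked for the best exponent.

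We answer this question for all $p$ and $k$. The best exponent is $C_{p,k}=1+(k-2)/c_{p,k}$, where $p^{1-c_{p,k}}$ is the growth rate of $k$-colored sum-free sets in $\F_p^n$. For example, $C_{2,4}\approx 11.598$, whereas the previous exponent was about $25.48$. For $k=3$ we improve the bound of Fox and Lov\'asz by a power of $\log(1/\epsilon)$. We also show that a class of finite abelian groups has a polynomial removal lemma if and only if it has bounded exponent.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, let $N=|G|$, and fix $k\ge3$. A \emph{$k$-cycle} is a tuple $(x_1,\dots,x_k)\in G^k$ with $x_1+\dots+x_k=0$, and a \emph{triangle} is a $3$-cycle. Green \cite{Green} proved that for each $\epsilon>0$ there is a $\delta=\delta(\epsilon,k)>0$ with the following property. If $X_1,\dots,X_k\subset G$ and $X_1\times\dots\times X_k$ contains fewer than $\delta N^{k-1}$ $k$-cycles, then we can destroy them all by deleting fewer than $\epsilon N$ elements. (Deleting a point from two of the sets counts as two deletions.) His proof gives a tower-type bound on $1/\delta$. So does the proof of Kr\'al', Serra, and Vena \cite{KSV}, even when combined with Fox's bound \cite{Fox} for graph removal.

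Much more is known for $G=\F_p^n$ with $p$ a fixed prime. For an integer $q\ge2$, put
\[
\Gamma_{q,k}=\min_{0<\gamma<1}\frac{1+\gamma+\dots+\gamma^{q-1}}{\gamma^{(q-1)/k}}.
\]
Then $1<\Gamma_{q,k}<q$, and we define $0<c_{q,k}<1$ and $C_{q,k}$ by
\[
q^{1-c_{q,k}}=\Gamma_{q,k},\qquad C_{q,k}=1+\frac{k-2}{c_{q,k}}.
\]
Fox and Lov\'asz \cite{FL} proved that for triangles one may take $\delta=(\epsilon/3)^{C_{p,3}}$, and that the exponent is best possible. Their argument restricts to a random subspace, and it does not directly extend to $k\ge4$, where two $k$-cycles can share several points and satisfy other linear relations. Using an induction on $k$ instead, Fox, Lov\'asz, and Sauermann \cite{FLS} obtained the exponent $1+(k-2)/c_{p,3}$. They noted that no exponent below $C_{p,k}$ is possible, and asked for the best one \cite[Question 1.4]{FLS}. The problem is raised again by Lov\'asz and Sauermann \cite{LS}.

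We solve this problem. All logarithms and entropies in this paper are to base $2$ unless written otherwise.

\begin{theorem}\label{main}
Let $p$ be a prime, $k\ge3$, $0<\epsilon<1$, and $\delta=(\epsilon/k)^{C_{p,k}}$. If $X_1,\dots,X_k\subset\F_p^n$ and $X_1\times\dots\times X_k$ contains fewer than $\delta N^{k-1}$ $k$-cycles, then we can destroy all of them by deleting fewer than $\epsilon N$ elements. The exponent is best possible: for fixed $p$ and $k$ and $\epsilon\to0$, any $\delta$ with this property for all $n$ satisfies $\delta\le\epsilon^{C_{p,k}}2^{O(\sqrt{\log(1/\epsilon)})}$.
\end{theorem}

For example, $c_{2,4}=\frac34\log3-1$ and $C_{2,4}\approx11.598$, while the exponent in \cite{FLS} is about $25.48$. For fixed $p$ and $k\to\infty$, we have $C_{p,k}=(1+o(1))k$.

When $k=3$, Theorem \ref{main} gives the bound of Fox and Lov\'asz. In this case we can do better by an unbounded factor.

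\begin{theorem}\label{logthm}
For each prime $p$ there is $a_p>0$ such that, when $k=3$, the first part of Theorem \ref{main} holds with
\[
\delta=a_p\,\epsilon^{C_{p,3}}\big(\log(2/\epsilon)\big)^{1/(2c_{p,3})}.
\]
\end{theorem}

Fox and Lov\'asz expected their methods to be useful in other abelian groups, and Aaronson \cite{Aaronson} obtained conditional results in cyclic groups. Our third theorem determines which abelian groups admit polynomial bounds. We are not aware of an earlier polynomial bound even for triangles in $\Z_4^n$.

\begin{theorem}\label{groups}
Let $k\ge3$ and let $\mathcal G$ be a class of finite abelian groups. There is a constant $C$ such that the $k$-cycle removal lemma holds with $\delta=(\epsilon/k)^C$, for all $G\in\mathcal G$ and all $0<\epsilon<1$, if and only if the groups in $\mathcal G$ have bounded exponent.
\end{theorem}

The numbers $\Gamma_{q,k}$ come from the multicolored sum-free problem. A \emph{$k$-colored sum-free set} of size $m$ is a collection of tuples $x^1,\dots,x^m\in G^k$ such that $x_1^{j_1}+\dots+x_k^{j_k}=0$ exactly when $j_1=\dots=j_k$. If $q$ is a prime power, such a set in $\Z_q^n$ has size at most $\Gamma_{q,k}^n$. This follows from the polynomial method of Croot, Lev, and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}, as developed by Tao \cite{Tao} and Blasiak et al.\ \cite{BCCGNSU}. We will use the following matching construction of Lov\'asz and Sauermann. Its case $k=3$ is due to Kleinberg, Sawin, and Speyer \cite{KSS}, with an ingredient supplied by Norin \cite{Norin} and Pebody \cite{Pebody}.

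\begin{theorem}[\cite{LS}]\label{sumfree}
For fixed integers $q\ge2$ and $k\ge3$, there is a $k$-colored sum-free set in $\Z_q^n$ of size at least $\Gamma_{q,k}^{\,n-O(\sqrt n)}$.
\end{theorem}

Our proof of Theorem \ref{main} returns to the random subspaces of \cite{FL}, with two changes. First, we multiply together all $k!$ reorderings of the sets $X_i$. The product is symmetric, and submodularity of entropy then controls the linear relations between $k$-cycles. This step is close in spirit to the entropy inequality behind Theorem \ref{sumfree}, where the sampling is done modulo a large prime. In characteristic $p$, one relation escapes this control when $p$ divides $k-1$. We therefore do not try to produce a sum-free set. The second change is to apply the polynomial method directly to a configuration in which most $k$-cycles satisfy a weaker isolation condition. For this we view a tensor as a matrix whose rows are indexed by its first two variables. Karingula and Lovett \cite{KL} used the same flattening to show that tensors supported exactly on the $4$-term progressions have full slice rank.

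Sections \ref{lower} and \ref{upper} prove the two parts of Theorem \ref{main}. Sections \ref{logsec} and \ref{groupsec} prove Theorems \ref{logthm} and \ref{groups}, and we end with some remarks and open problems.

\section{Proof of the lower bound}\label{lower}

In this section, $c=c_{p,k}$ and $C=C_{p,k}$. We write $E$ for the set of $k$-cycles in $X_1\times\dots\times X_k$. The \emph{degree} of an element of $X_i$ is the number of members of $E$ having it as their $i$-th entry. Two $k$-cycles are \emph{disjoint} if they differ in every position. We prove the following form of the lower bound.

\begin{theorem}\label{disjoint}
If $X_1,\dots,X_k\subset\F_p^n$ and $E$ contains $\epsilon N$ pairwise disjoint $k$-cycles, then $|E|\ge\epsilon^CN^{k-1}$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{disjoint} implies the first part of Theorem \ref{main}]
Take a maximal collection of disjoint members of $E$. Since $|E|<(\epsilon/k)^CN^{k-1}$, it has fewer than $\epsilon N/k$ members. Deleting their entries destroys every $k$-cycle, by maximality.
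\end{proof}

Call $X_1,\dots,X_k\subset G$ a \emph{regular system} of density $\epsilon$ and degree $\Delta\ge1$ if each $X_i$ has size $\epsilon N$ and every element of every $X_i$ has degree $\Delta$. In this case $|E|=\epsilon N\Delta$. We first treat regular systems, and then pass to the general case by a product argument.

\begin{theorem}\label{regular}
A regular system in $\F_p^n$ of density $\epsilon$ and degree $\Delta$ satisfies $\Delta\ge(\epsilon^{1/c}N)^{k-2}$. Equivalently, $|E|\ge\epsilon^CN^{k-1}$.
\end{theorem}

We need three lemmas. The first is the polynomial method in its group algebra form (see \cite{BCCGNSU,Petrov}), applied in each coset of a subgroup. We state it in the generality needed in Section \ref{groupsec}. Let $R_{q,k}(d)$ be the number of $a\in\{0,\dots,q-1\}^d$ with $\sum_ja_j\le(q-1)d/k$. Each such $a$ has $\gamma^{\sum_j a_j-(q-1)d/k}\ge1$ for $0<\gamma<1$, so
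\begin{equation}\label{Rbound}
R_{q,k}(d)\le\Gamma_{q,k}^d.
\end{equation}

\begin{lemma}\label{poly}
Let $q$ be a power of $p$, let $U\cong\Z_q^d$ be a subgroup of $G$, and let $X_1,\dots,X_k\subset G$. There are sets $B_i\subset X_i$ with $|B_i|\le R_{q,k}(d)N/q^d$, and functions $f_{i,x}:X_i\to\F_p$ for $x\in X_i\setminus B_i$, such that
\begin{itemize}
\item[(a)] $f_{i,x}(x)=1$, and $f_{i,x}$ vanishes outside $\{x\}\cup(B_i\cap(x+U))$;
\item[(b)] $\sum_{y\in E}\prod_{i=1}^kf_{i,x_i}(y_i)=0$ for every choice of $x_1\in X_1\setminus B_1,\dots,x_k\in X_k\setminus B_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $[g]$ for the basis element of the group algebra $\F_p[G]$ corresponding to $g\in G$. Let $u_1,\dots,u_d$ be a basis of $U$, and put $t_j=[u_j]-1$. Then $t_j^q=0$, and the monomials in $t_1,\dots,t_d$ with all exponents less than $q$ form a basis of $\F_p[U]$. Let $I$ be the span of those of degree greater than $(q-1)d/k$. It has codimension $R_{q,k}(d)$. A product of $k$ elements of $I$ is zero, since every monomial in it has degree greater than $(q-1)d$.

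Fix a representative $g$ of each coset of $U$. Consider the images of the elements $[x]$, for $x\in X_i\cap(g+U)$, in the quotient space $[g]\F_p[U]/[g]I$. Choose $B_i\cap(g+U)$ so that its images form a basis for their span. This gives the bound on $|B_i|$. For each remaining $x\in X_i\cap(g+U)$, there is an element of $[g]I$ equal to $[x]$ plus a linear combination of the $[b]$ with $b\in B_i\cap(g+U)$. Let $f_{i,x}$ be its coefficient function, so that (a) holds. A product of $k$ such elements is zero, and the sum in (b) is the coefficient of $[0]$ in this product.
\end{proof}

For a subgroup $U$ of $G$, partition all $k$-cycles of $G$ into \emph{$U$-cells}, putting $x$ and $y$ in the same cell if $x-y\in U^k$. Call $x\in E$ \emph{$U$-isolated} if no other member of $E$ in its cell agrees with it in both positions $1,2$, and no other member of $E$ in its cell agrees with it in all positions $3,\dots,k$. For $k\ge4$, an isolated $k$-cycle may still share an entry with many others in its cell.

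\begin{lemma}\label{isolated}
Let $U$ be a $d$-dimensional subspace of $\F_p^n$, and suppose that all degrees in $X_1,\dots,X_k\subset\F_p^n$ are at most $\Delta$. Then the number of $U$-isolated members of $E$ is at most
\[
2k\Delta N\,R_{p,k}(d)/p^d\le 2k\Delta Np^{-cd}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{poly}, and let $E_B$ be the set of $y\in E$ with $y_i\in B_i$ for some $i$. Then $|E_B|\le k\Delta NR_{p,k}(d)/p^d$. Fix a cell $\sigma$, and let $S$ be the set of isolated members of $E\setminus E_B$ in $\sigma$. It suffices to show that $|S|\le|E_B\cap\sigma|$.

For $y\in E$, define an $S\times S$ matrix of rank at most one by
\[
A_y(x,x')=f_{1,x_1}(y_1)f_{2,x_2}(y_2)\prod_{i=3}^kf_{i,x'_i}(y_i).
\]
By (b), $\sum_{y\in E}A_y=0$. By (a), $A_y=0$ unless $y\in\sigma$. If $y\in\sigma$ and $y\notin E_B$, then $A_y(x,x')$ is $1$ when $y=(x_1,x_2,x'_3,\dots,x'_k)$ and is $0$ otherwise. As $x$ and $x'$ are isolated, the first case occurs exactly when $x=y=x'$. Hence $\sum_{y\in E\setminus E_B}A_y$ is the identity matrix. It is also equal to $-\sum_{y\in E_B\cap\sigma}A_y$, and comparing ranks gives $|S|\le|E_B\cap\sigma|$.
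\end{proof}

The third lemma will tell us how small $U$ must be for most $k$-cycles to be isolated. Let
\[
V=\{v\in\F_p^k:v_1+\dots+v_k=0\},\qquad V_i=\{v\in V:v_i=0\}.
\]
We view a $k$-cycle in $\F_p^n$ as an $n\times k$ matrix with rows in $V$. For a subspace $L$ of $V$, let $L^n$ be the space of matrices with all rows in $L$, and for $x\in E$ put
\[
\deg_L(x)=|E\cap(x+L^n)|.
\]
A permutation $\pi\in S_k$ acts on $V$ by $(\pi v)_{\pi(i)}=v_i$. With $x$ uniformly distributed in $E$, define
\[
F(L)=\frac1{k!}\sum_{\pi\in S_k}\E\log\deg_{\pi L}(x).
\]
Finally, let $\mathcal L$ be the family of subspaces contained in $V_1\cap V_2$ or in $V_3\cap\dots\cap V_k$.

\begin{lemma}\label{entropy}
For a regular system in $\F_p^n$ of degree $\Delta=\lambda^{k-2}$, we have $F(L)\le(\dim L)\log\lambda$ for every $L\in\mathcal L$.
\end{lemma}

\begin{proof}
Put $\Phi(L)=F(L)-(\dim L)\log\lambda$. This function is invariant under $S_k$, and $\Phi(0)=0$. Since $\deg_{V_i}(x)=\Delta$ and $\dim V_i=k-2$, we also have $\Phi(V_i)=0$.

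\begin{claim}\label{supermodular}
For all subspaces $L,L'$ of $V$, we have $\Phi(L)+\Phi(L')\le\Phi(L+L')+\Phi(L\cap L')$.
\end{claim}

\begin{proof}
Let $Z_L$ be the random coset $x+L^n$. Given $Z_L$, the $k$-cycle $x$ is uniform on $E\cap Z_L$, so
\[
\E\log\deg_L(x)=\Ent(x)-\Ent(Z_L),
\]
where $\Ent$ denotes Shannon entropy. The pair $(Z_L,Z_{L'})$ carries the same information as $Z_{L\cap L'}$, and each of $Z_L$ and $Z_{L'}$ determines $Z_{L+L'}$. Submodularity of entropy gives
\[
\Ent(Z_{L\cap L'})+\Ent(Z_{L+L'})\le\Ent(Z_L)+\Ent(Z_{L'}).
\]
Now average over $S_k$ and use $\dim(L+L')+\dim(L\cap L')=\dim L+\dim L'$.
\end{proof}

We use the argument familiar from Harder--Narasimhan filtrations. By Claim \ref{supermodular}, the subspaces of $V_1$ that maximize $\Phi$ among all subspaces of $V_1$ are closed under intersection. Let $L^*$ be the smallest maximizer. It is invariant under permutations of the positions $2,\dots,k$. Also $L^*\ne V_1$, since $\Phi(V_1)=\Phi(0)$.

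Suppose some $v\in L^*$ has $v_i\ne v_j$ with $i,j\ge2$. Subtracting from $v$ its image under the transposition $(i\,j)$ shows that $L^*$ contains $e_i-e_j$, where $e_1,\dots,e_k$ is the standard basis. By invariance it contains all such differences with $i,j\ge 2$, and these span $V_1$, a contradiction. Thus every vector in $L^*$ is a multiple of $(0,1,\dots,1)$, and so $L^*\cap V_2=0$. For $L\subset V_1\cap V_2$, Claim \ref{supermodular} now gives
\[
\Phi(L)\le\Phi(L+L^*)+\Phi(0)-\Phi(L^*)\le0.
\]

The only remaining member of $\mathcal L$ is the line spanned by $e_1-e_2$. If $k=3$, this line is $V_3$, where $\Phi$ vanishes. If $k\ge4$, it lies in $V_3\cap V_4$, and the result follows from the previous case by symmetry.
\end{proof}

When $p$ divides $k-1$, the vector $(0,1,\dots,1)$ lies in $V_1$, and this argument gives no bound for the line it spans. Lemma \ref{isolated} was designed so that no such bound is needed.

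\begin{proof}[Proof of Theorem \ref{regular}]
Write $\Delta=\lambda^{k-2}$ and fix $\eta>0$. Let $K$ be a large multiple of $k!$, and let $\pi_1,\dots,\pi_K$ list every element of $S_k$ equally often. Define
\[
X'_i=X_{\pi_1(i)}\times\dots\times X_{\pi_K(i)}\subset\F_p^{nK}.
\]
This is a regular system of density $\epsilon^K$ and degree $\Delta^K$. Let $E'$ be its set of $k$-cycles. A uniformly random $x\in E'$ is obtained from independent uniform $x^1,\dots,x^K\in E$ by permuting their entries and concatenating, and
\[
\log\deg_L(x)=\sum_{j=1}^K\log\deg_{\pi_jL}(x^j).
\]
The summands are independent, lie between $0$ and $\log|E|$, and have total mean $KF(L)$. Call $x$ \emph{typical} if
\[
\deg_L(x)\le\lambda^{K\dim L}\,2^{\eta K}\qquad\text{for all }L\in\mathcal L.
\]
By Lemma \ref{entropy} and Chebyshev's inequality, at least $3/4$ of the members of $E'$ are typical when $K$ is large.

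Let $t$ be the least integer with $p^t\ge\lambda^K2^{2\eta K}$, and let $U$ be the kernel of a uniformly random linear map $\F_p^{nK}\to\F_p^t$.

\begin{claim}
If $K$ is large, each typical $x\in E'$ is $U$-isolated with probability at least $2/3$.
\end{claim}

\begin{proof}
Let $y\in E'\setminus\{x\}$ agree with $x$ in positions $1,2$ or in positions $3,\dots,k$. The row space $L$ of the matrix $y-x$ is a nonzero member of $\mathcal L$. The columns of $y-x$ also span a space of dimension $\dim L$, so they all lie in $U$ with probability $p^{-t\dim L}$. At most $\deg_L(x)$ choices of $y$ have row space $L$. The probability that $x$ is not isolated is therefore at most
\[
\sum_{0\ne L\in\mathcal L}\lambda^{K\dim L}\,2^{\eta K}p^{-t\dim L}\le|\mathcal L|\,2^{-\eta K}\le\frac13.\qedhere
\]
\end{proof}

Hence there is a subspace $U$ of dimension at least $nK-t$ for which at least half of $E'$ is isolated. By Lemma \ref{isolated},
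\[
\tfrac12(\epsilon N\Delta)^K\le2k(\Delta N)^K\big(p^t/N^K\big)^c\le2k(\Delta N)^K\big(p\lambda^K2^{2\eta K}/N^K\big)^c.
\]
Taking $K$-th roots and letting $K\to\infty$ and then $\eta\to0$, we obtain $\epsilon\le(\lambda/N)^c$, as required.
\end{proof}

To remove the regularity assumption we use type classes, as in \cite{KSS,LS}. Let $z$ be a random element of $G$ whose probabilities are multiples of $1/M$. Its \emph{type class} $Y(z)\subset G^M$ is the set of words in which each $g\in G$ occurs $M\,\mathbb P(z=g)$ times. The group $S_M$ acts transitively on $Y(z)$ by permuting coordinates, and $|Y(z)|=2^{M\Ent(z)-o(M)}$ for fixed $z$ as $M\to\infty$. If $(z_1,\dots,z_k)$ is a random $k$-cycle whose probabilities are multiples of $1/M$, then $Y(z_1)\times\dots\times Y(z_k)$ contains a $k$-cycle.

\begin{lemma}\label{product}
Let $G$ be a finite abelian group and $A>0$. Suppose that, for all $M$ and $\alpha$, every regular system of density $\alpha$ in $G^M$ has at least $\alpha^A|G^M|^{k-1}$ $k$-cycles. If $X_1,\dots,X_k\subset G$ and $E$ contains $m=\epsilon N$ disjoint $k$-cycles, then $|E|\ge\epsilon^AN^{k-1}$.
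\end{lemma}

\begin{proof}
Let $z$ be uniform among the $m$ disjoint $k$-cycles, and let $M$ be a multiple of $m$. The sets $Y(z_i)\subset X_i^M$ all have the same size $m^M2^{-o(M)}$. Since $S_M$ preserves $k$-cycles and is transitive on each $Y(z_i)$, these sets form a regular system. It has at most $|E|^M$ $k$-cycles, so $|E|^M\ge(\epsilon^M2^{-o(M)})^AN^{M(k-1)}$. Take $M$-th roots and let $M\to\infty$.
\end{proof}

Theorem \ref{disjoint} follows at once from Theorem \ref{regular} and Lemma \ref{product}.

\section{Proof of the upper bound}\label{upper}

The second part of Theorem \ref{main} follows from Theorem \ref{sumfree} by a construction of Bhattacharyya and Xie \cite{BX}, as observed in \cite{FLS,LS}. We include the short argument. Again $c=c_{p,k}$ and $C=C_{p,k}$.

By Theorem \ref{sumfree}, there is a constant $A$ such that each $\F_p^d$ has a $k$-colored sum-free set of size at least $p^{(1-c)d}2^{-A\sqrt d}$. Given a small $\epsilon>0$, take the largest $d$ with $p^{-cd}2^{-A\sqrt d}\ge\epsilon$. Then
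\[
p^d\ge\epsilon^{-1/c}\,2^{-O(\sqrt{\log(1/\epsilon)})},
\]
and in particular $\epsilon p^d\ge1$. Choose a $k$-colored sum-free set in $\F_p^d$ of size $m=\lceil\epsilon p^d\rceil\le2\epsilon p^d$, and let $W_i$ be the set of its $i$-th entries. For any $n=d+l$ with $l\ge 0$, put $X_i=W_i\times\F_p^l$.

There are $mp^{l(k-1)}$ $k$-cycles in $X_1\times\dots\times X_k$, and each element has degree $p^{l(k-2)}$. Destroying them therefore takes at least $mp^l\ge\epsilon N$ deletions. On the other hand,
\[
\frac{|E|}{N^{k-1}}=\frac{m}{p^{d(k-1)}}\le2\epsilon\,p^{-d(k-2)}\le\epsilon^C\,2^{O(\sqrt{\log(1/\epsilon)})}.
\]
This completes the proof of Theorem \ref{main}.

\section{A logarithmic improvement for triangles}\label{logsec}

In this section $k=3$, $c=c_{p,3}$, and $C=1+1/c$, and implied constants depend only on $p$. The improvement comes from a saving of $\sqrt d$ in \eqref{Rbound}, which is known in the context of cap sets (see \cite{Jiang}). To keep this saving, we need a way of evening out the degrees that loses only a constant factor.

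Let $\gamma$ attain the minimum defining $\Gamma_{p,3}$. Let $\xi$ be a sum of $d$ independent random variables, each taking the value $a\in\{0,\dots,p-1\}$ with probability proportional to $\gamma^a$. By the local limit theorem, $\max_j\mathbb P(\xi=j)=O(1/\sqrt{d+1})$. Hence
\begin{equation}\label{Rsharp}
R_{p,3}(d)=\Gamma_{p,3}^d\sum_{j\le(p-1)d/3}\gamma^{(p-1)d/3-j}\,\mathbb P(\xi=j)=O\big(\Gamma_{p,3}^d/\sqrt{d+1}\big).
\end{equation}

\begin{lemma}\label{maxdeg}
Suppose $X_1,X_2,X_3\subset\F_p^n$ have $\delta N^2>0$ triangles and all degrees are at most $\rho N$, where $\rho\le1$. Then $\delta=O\big(\rho^{1+c}/\sqrt{\log(2/\rho)}\big)$.
\end{lemma}

\begin{proof}
Since $\delta\le\rho$, we may assume $\rho\le1/2$. Take the largest $d$ with $p^d\le1/(2\rho)$. As $\rho N\ge1$, we have $d\le n$. Let $U$ be a uniformly random $d$-dimensional subspace. A triangle $x\in E$ fails to be isolated only if $(x_1+v,x_2-v,x_3)\in E$ for some nonzero $v\in U$. This has probability at most $\rho Np^{d-n}\le1/2$. So for some $U$, half of the triangles are isolated. Lemma \ref{isolated} and \eqref{Rsharp} give $\delta=O(\rho p^{-cd}/\sqrt{d+1})$, and the result follows from the choice of $d$.
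\end{proof}

\begin{proof}[Proof of Theorem \ref{logthm}]
As in Section \ref{lower}, it is enough to show that if there are $m=\epsilon N$ disjoint triangles and $\delta N^2$ triangles in total, then $\delta/\epsilon^C=\Omega((\log(2/\epsilon))^{1/(2c)})$. Since $C>2$, this is clear if $\delta\ge\epsilon^2/C$, so assume otherwise.

Consider all ways of deleting $m-m'$ elements, where $1\le m'\le m$. Choose one that minimizes $e'/(m')^C$, where $e'$ is the number of triangles left. Note that $e'\ge m'$. Every remaining element has degree at most $Ce'/m'$. This is clear if $m'=1$. If $m'>1$, then by minimality deleting one more element leaves at least $e'(1-1/m')^C\ge e'(1-C/m')$ triangles.

Put $\epsilon'=m'/N$, $\delta'=e'/N^2$, and $\rho=C\delta'/\epsilon'$. Minimality also gives $\delta'/(\epsilon')^C\le\delta/\epsilon^C$, so $\rho\le C\delta/\epsilon\le\epsilon$. By Lemma \ref{maxdeg},
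\[
\delta'=O\big((\delta'/\epsilon')^{1+c}/\sqrt{\log(2/\epsilon)}\big).
\]
Rearranging, we get $\delta/\epsilon^C\ge\delta'/(\epsilon')^C=\Omega((\log(2/\epsilon))^{1/(2c)})$.
\end{proof}

\section{Groups of bounded exponent}\label{groupsec}

The main task in proving Theorem \ref{groups} is to handle triangles in $\Z_r^n$. There is a new difficulty here. In $\Z_4^n$, for instance, the triangles through a point may be numerous and yet all congruent modulo $2$, and then a random subgroup is slow to separate them. We will induct along a chain of subgroups, using the fact that sum-free sets in $\Z_{q/p}^d$ can be exponentially denser than the polynomial method allows in $\Z_q^d$.

Put $J_1=1$, and $J_q=\Gamma_{q,3}/q$ for $q\ge2$. We need that $J_q$ is strictly decreasing (compare \cite{BCCGNSU}). Certainly $J_2<1$. For $q\ge2$, substituting $\gamma=e^{-2s/(q-1)}$ gives
\[
J_q=\min_{s>0}\exp\left(-\frac s3+\psi\Big(s+\frac s{q-1}\Big)-\psi\Big(\frac s{q-1}\Big)\right),\qquad\psi(u)=\ln\frac{\sinh u}{u}.
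\]
As $\psi''(u)=u^{-2}-(\sinh u)^{-2}>0$, the expression being minimized is strictly decreasing in $q$ for each $s$. Hence so is $J_q$.

Our first lemma concerns the following situation. Let $H\cong\Z_h^n$ be a subgroup of $G$, let $p$ be a prime dividing $h$, and put $H'=pH$, so that $H/H'\cong\F_p^n$. Let $Y_1,Y_2,Y_3\subset G$, let $E$ be the set of triangles in $Y_1\times Y_2\times Y_3$, and fix a family $\mathcal T$ of $H$-cells. A \emph{block} is an $H'$-cell that meets $E$ and is contained in a member of $\mathcal T$. The three projections $\beta_1,\beta_2,\beta_3$ of a block $\beta$ are cosets of $H'$, and any two of them determine $\beta$. Let $D_i(\beta)$ be the number of blocks $\beta'$ in the same $H$-cell as $\beta$ with $\beta'_i=\beta_i$. Then $1\le D_i(\beta)\le p^n$.

\begin{lemma}\label{blocks}
There is a constant $A$, depending only on $h$, for which the following holds. Let $0<\epsilon,\eta,\theta\le1$, and suppose that there are $b\ge1$ blocks and that
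\begin{itemize}
\item[(i)] every block contains at least $\eta|H'|^2$ members of $E$;
\item[(ii)] for each $i$, each coset of $H'$ equals $\beta_i$ for at most $b|H'|/(\epsilon N)$ blocks $\beta$;
\item[(iii)] at least $\theta b$ blocks $\beta$ satisfy $\max_iD_i(\beta)\le D$.
\end{itemize}
Then $D\ge(\epsilon\eta\theta/2)^Ap^n$.
\end{lemma}

\begin{proof}
We may assume $6D\le p^n$. Take the largest $d$ with $6Dp^d\le p^n$, and let $q$ be the largest power of $p$ dividing $h$. Choose a uniformly random $d$-dimensional subspace $\overline U$ of $H/H'$, and lift a basis of it to the Sylow $p$-subgroup of $H$, which is isomorphic to $\Z_q^n$. The lifts generate a subgroup $U\cong\Z_q^d$ with $U\cap H'=pU\cong\Z_{q/p}^d$.

Call a block $\beta$ \emph{good} if no other block $\beta'$ in its $(U+H')$-cell has $\beta'_i=\beta_i$ for any $i$. Two distinct blocks in one $H$-cell with a common projection differ by $v$ and $-v$ in the other two projections, for some nonzero $v\in H/H'$. They lie in the same $(U+H')$-cell only if $v\in\overline U$. Thus a block as in (iii) fails to be good with probability at most $3Dp^{d-n}\le1/2$. Fix $U$ so that at least $\theta b/2$ blocks are good.

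By Theorem \ref{sumfree}, there is a $3$-colored sum-free set $S$ in $pU$ with
\begin{equation}\label{Ssize}
|S|\ge|pU|\,J_{q/p}^d\,2^{-O(\sqrt d)}.
\end{equation}
(If $pU$ is trivial, take the single triple $(0,0,0)$.) Let $\omega$ be a $pU$-cell contained in a good block. Each triangle of $\omega$ lies in $S+g$ for exactly $|S|$ of the $|pU|^2$ triangles $g\in\omega$. So we can choose $g\in\omega$ such that $P_\omega=E\cap(S+g)$ has size at least $|E\cap\omega||S|/|pU|^2$. For each $U$-cell $\sigma$ contained in a member of $\mathcal T$, let $P_\sigma$ be the union of these sets $P_\omega$ over $\omega\subset\sigma$. By (i),
\begin{equation}\label{Plower}
\sum_\sigma|P_\sigma|\ge\frac{\theta b}2\cdot\eta|H'|^2\cdot\frac{|S|}{|pU|^2}.
\end{equation}

\begin{claim}\label{Psumfree}
Each $P_\sigma$ is a $3$-colored sum-free set.
\end{claim}

\begin{proof}
Suppose $x^1,x^2,x^3\in P_\sigma$ and $y=(x_1^1,x_2^2,x_3^3)$ is a triangle. Then $y\in E\cap\sigma$, so $y$ lies in a block $\beta$. The good block containing $x^i$ has the same $i$-th projection as $\beta$ and lies in the same $(U+H')$-cell, so it equals $\beta$. Hence $x^1,x^2,x^3\in\beta\cap\sigma$, which is a single $pU$-cell. They therefore lie in one translate of $S$, and must be equal.
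\end{proof}

Now apply Lemma \ref{poly} to $U$ and $Y_1,Y_2,Y_3$, obtaining sets $B_i$ with $|B_i|\le J_q^dN$. Let $W_i(\sigma)$ be the set of $i$-th entries of members of $E\cap\sigma$, and put $r_i(\sigma)=|B_i\cap W_i(\sigma)|$.

\begin{claim}\label{Pupper}
We have $|P_\sigma|\le r_1(\sigma)+r_2(\sigma)+r_3(\sigma)$.
\end{claim}

\begin{proof}
We omit $\sigma$ from the notation. For functions $f_i:W_i\to\F_p$, put $T(f_1,f_2,f_3)=\sum_{y\in E\cap\sigma}\prod_if_i(y_i)$. By Lemma \ref{poly}, the restrictions to $W_i$ of the functions $f_{i,x}$ with $x\in W_i\setminus B_i$ span a subspace of codimension $r_i$, and $T$ vanishes on the product of these three subspaces. Now consider only functions supported on the entries of $P$. By Claim \ref{Psumfree}, $T$ becomes the diagonal form on $\F_p^P$, and it vanishes on a product of subspaces of codimensions at most $r_1,r_2,r_3$.

We finish with Tao's argument \cite{Tao}. The third subspace contains a vector with at least $|P|-r_3$ nonzero entries. Substituting it into $T$ gives a bilinear form of rank at least $|P|-r_3$. This form vanishes on the product of the first two subspaces, so its rank is at most $r_1+r_2$.
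\end{proof}

Fix $v\in B_i$. By (ii), at most $b|H'|/(\epsilon N)$ blocks $\beta$ have $v\in\beta_i$. In each of them, the $|H'|$ triangles of $G$ with $i$-th entry $v$ fall into $|H'|/|pU|$ different $pU$-cells. So $v\in W_i(\sigma)$ for at most $b|H'|^2/(\epsilon N|pU|)$ of our cells $\sigma$. Claim \ref{Pupper} gives
\[
\sum_\sigma|P_\sigma|\le\frac{3J_q^d\,b|H'|^2}{\epsilon|pU|}.
\]
Comparing this with \eqref{Ssize} and \eqref{Plower}, we find that
\[
\epsilon\eta\theta\,(J_{q/p}/J_q)^d\,2^{-O(\sqrt d)}\le6.
\]
Since $J_{q/p}>J_q$, it follows that $d=O(\log(2/(\epsilon\eta\theta)))$, with a constant depending only on $q$. The lemma follows because $6Dp^{d+1}>p^n$.
\end{proof}

To use Lemma \ref{blocks} inductively, we need a lower bound in \emph{every} block. The symmetry of type classes provides this.

\begin{lemma}\label{cells}
For each positive integer $h$ there is a constant $K_h\ge0$ with the following property. Let $r$ be a multiple of $h$, and fix a random triangle $(z_1,z_2,z_3)$ in $G_0=\Z_r^{n_0}$ with rational probabilities. Let $M\to\infty$ through multiples of a common denominator, and put
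\[
G=G_0^M,\qquad H=(r/h)G,\qquad Y_i=Y(z_i),\qquad\epsilon=\min_i|Y_i|/|G|.
\]
Then every $H$-cell that meets $Y_1\times Y_2\times Y_3$ contains at least $\epsilon^{K_h}2^{-o(M)}|H|^2$ members of it, uniformly over the cells.
\end{lemma}

\begin{proof}
We induct on $h$, starting with $K_1=0$. For $h>1$, let $p$ be a prime dividing $h$, and put $H'=pH$ and $n=n_0M$, so that $H\cong\Z_h^n$. Let $\tau$ be an $H$-cell that meets $Y_1\times Y_2\times Y_3$, and let $\mathcal T$ be its orbit under $S_M$.

By induction, condition (i) of Lemma \ref{blocks} holds with $\eta=\epsilon^{K_{h/p}}2^{-o(M)}$. Condition (ii) holds because $S_M$ permutes the blocks and is transitive on the cosets of $H'$ meeting $Y_i$, of which there are at least $\epsilon N/|H'|$. Put $\theta=(M+1)^{-|G_0|^3}=2^{-o(M)}$. There are at most $1/\theta$ orbits of $S_M$ on $G^3$, and hence on the blocks. So some orbit $\mathcal O$ contains at least a $\theta$-fraction of the blocks. Each $D_i(\beta)$ takes a constant value $D_i$ on $\mathcal O$.

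Apply Lemma \ref{blocks} to the product of this configuration with its two cyclic shifts. That is, take the subgroup $H^3$ of $G^3$, the sets
\[
Y_1\times Y_2\times Y_3,\qquad Y_2\times Y_3\times Y_1,\qquad Y_3\times Y_1\times Y_2,
\]
and all cells formed from three members of $\mathcal T$ with their positions shifted in the same way. The new blocks correspond to triples of old blocks, so the hypotheses hold with $\epsilon^3,\eta^3,\theta^3$, and $D=D_1D_2D_3$. Thus $D_1D_2D_3\ge(\epsilon\eta\theta)^{3A}2^{-A}p^{3n}$. As each $D_i$ is at most $p^n$, we obtain
\[
D_i\ge(\epsilon\eta\theta)^{3A}2^{-A}p^n\qquad(i=1,2,3).
\]

Let $b_\tau$ be the number of blocks in $\tau$. Since $S_M$ is transitive on $\mathcal T$, at least $\theta b_\tau$ of them belong to $\mathcal O$. These have at most $b_\tau/D_1$ distinct first projections and at most $b_\tau/D_2$ distinct second projections. So $\theta b_\tau\le b_\tau^2/(D_1D_2)$, that is, $b_\tau\ge\theta D_1D_2$. Hence $\tau$ contains at least $\eta\theta D_1D_2|H'|^2$ members of $Y_1\times Y_2\times Y_3$. As $|H|=p^n|H'|$, we may take $K_h=K_{h/p}+6A(1+K_{h/p})$.
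\end{proof}

We record the consequence that we need. Let $(z_1,z_2,z_3)$ be a random triangle in $G_0=\Z_r^{n_0}$ with rational probabilities, with $z_1\in X$ and $z_2\in X'$. Let $\nu(w)$ be the number of ways to write $w$ as a sum of an element of $X$ and an element of $X'$. Each word in $Y(z_3)$ lies in at most $2^{M\E\log\nu(z_1+z_2)}$ triangles of $Y(z_1)\times Y(z_2)\times Y(z_3)$, and there are at most $|G_0|^M$ such words. Comparing with Lemma \ref{cells} for $h=r$ and letting $M\to\infty$ gives
\begin{equation}\label{entropic}
\E\log\nu(z_1+z_2)\ge\log|G_0|-K_r\sum_{i=1}^3\big(\log|G_0|-\Ent(z_i)\big).
\end{equation}
The passage from triangles to $k$-cycles below is an entropy counterpart of the induction in \cite{FLS}.

\begin{proof}[Proof of Theorem \ref{groups}]
Suppose first that the exponent of every group in $\mathcal G$ divides $r$. We show that $C=1+3(k-2)K_r$ works. By Lemma \ref{product} and the maximality argument in Section \ref{lower}, it is enough to prove that $|E|\ge\epsilon^CN^{k-1}$ for a regular system of density $\epsilon$ in a group $G$ of exponent dividing $r$. Such a group is a quotient of some $\Z_r^n$. Taking preimages preserves regularity, $\epsilon$, and $|E|/N^{k-1}$, so we may assume $G=\Z_r^n$.

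Let $\Delta$ be the degree, let $x$ be uniform in $E$, and let $\Ent_j$ be the average joint entropy of $j$ entries of $x$. Then $\Ent_1=\log(\epsilon N)$ and $\Ent_{k-1}=\log|E|$. The increments $\Ent_{j+1}-\Ent_j$ are nonincreasing, because conditioning cannot increase entropy. So, with $t=\Ent_{k-1}-\Ent_{k-2}$,
\[
\log\Delta=\Ent_{k-1}-\Ent_1\ge(k-2)t,\qquad\Ent_2-\Ent_1\ge t.
\]

For $i\ne j$, let $\nu_{ij}(w)$ count the representations of $w$ in $X_i+X_j$. Given the other $k-2$ entries of $x$, the sum $x_i+x_j$ is determined, and $(x_i,x_j)$ is uniform among its representations. Therefore
\[
\Ent\big(x_i\mid(x_l)_{l\ne i,j}\big)=\E\log\nu_{ij}(x_i+x_j)=\Ent(x_i,x_j)-\Ent(x_i+x_j).
\]
The average of this quantity over $i\ne j$ is $t$. In particular, the average of $\Ent(x_i+x_j)$ is $\Ent_2-t\ge\log(\epsilon N)$. Apply \eqref{entropic} to the triangle $(x_i,x_j,-x_i-x_j)$ and average over $i\ne j$. This gives $t\ge\log N-3K_r\log(1/\epsilon)$, and so
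\[
|E|=\epsilon N\Delta\ge\epsilon^{1+3(k-2)K_r}N^{k-1}.
\]

The converse is a standard consequence of Behrend's construction. If the exponents are unbounded, there are groups $G\in\mathcal G$ with a quotient $\Z_r$ for arbitrarily large $r$. By \cite[Lemma 3.1]{Alon}, there is a subset of $\{1,\dots,\lfloor r/k\rfloor\}$ of size $r^{1-o(1)}$ in which $y_1+\dots+y_{k-1}=(k-1)y_k$ has only constant solutions. The tuples $(y,\dots,y,-(k-1)y)$ with $y$ in this set form a $k$-colored sum-free set in $\Z_r$. Take preimages in $G$. As in Section \ref{upper}, the resulting sets have at most $r^{-(k-2)}N^{k-1}$ $k$-cycles, while $r^{-o(1)}N$ deletions are needed to destroy them. No fixed $C$ is consistent with this as $r\to\infty$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{disjoint} also gives a counting result for translation-invariant equations. Suppose $a_1,\dots,a_k\in\F_p$ are nonzero and sum to zero, and $X\subset\F_p^n$ has density $\epsilon$. The tuples $(a_1x,\dots,a_kx)$ with $x\in X$ are disjoint $k$-cycles. Hence $a_1x_1+\dots+a_kx_k=0$ has at least $\epsilon^{C_{p,k}}N^{k-1}$ solutions in $X$.

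We have not determined the lower-order behavior of the best $\delta$ in $\F_p^n$. For triangles, $\delta/\epsilon^{C_{p,3}}$ lies between a power of $\log(1/\epsilon)$ and $2^{O(\sqrt{\log(1/\epsilon)})}$. For $k\ge4$, our use of high powers loses the logarithmic factor.

We have also not determined the best exponent in $\Z_r^n$ for composite $r$. The argument of Section \ref{upper} shows that it is at least $C_{r,k}$, and the exponent from Section \ref{groupsec} is much larger. It would be interesting to know whether $C_{r,k}$ is the answer when $r$ is a prime power. The first open case is that of triangles in $\Z_4^n$.

\end{document}
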